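\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title[Fibered Burnside functors in positive characteristic]{Fibered Burnside functors in positive characteristic and the fibered Dade group}
\author{Claude}
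\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the finite groups that are minimal groups of composition factors of the $A$-fibered Burnside functor $kB^A$ in characteristic $q>0$, with no restriction on group orders. We describe the minimal evaluations of its subfunctors, and show that every modular representation of every finite group occurs among them. We also construct and compute the $A$-fibered Dade group of a $p$-group, which answers a question of Co\c{s}kun and Y\i lmaz.
\end{abstract}

\section{Introduction}

Many representations of a finite group $G$ come from actions on sets. Permutation representations come from the Burnside ring $B(G)$, and monomial ones from the $A$-fibered Burnside ring $B^A(G)$ of Dress \cite{dress}, where $A$ is an abelian group. The biset functors of Bouc \cite{bouc96} and the fibered biset functors of Boltje and Co\c{s}kun \cite{BC} treat these rings for all $G$ at once. Induction theorems present various representation rings as quotients of the resulting functor $kB^A$, so its composition factors over a field $k$ are basic objects of the theory.

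For trivial $A$ and characteristic zero, Bouc \cite{bouc96} showed that the composition factors are indexed by the \emph{$B$-groups}. These are the groups $G$ for which
\[
m_{G,N}=\frac1{|G|}\sum_{XN=G}|X|\,\mu(X,G)
\]
vanishes for all $1\neq N\unlhd G$, where $\mu$ is the M\"obius function of the subgroup lattice. Bouc and Th\'evenaz \cite{BT} studied $p$-groups in characteristic different from $p$, and Co\c{s}kun and Y\i lmaz \cite{CY} extended their results to cyclic fibers. Boltje and Y\i lmaz \cite{BY} treated all finite groups and general fibers in characteristic zero. Recently Bouc, Calder\'on and Romero \cite{BCR} found the prime ideals of $kB$, again in characteristic zero. In all of these works the group orders are invertible in $k$, and the semisimplicity of $kB^A(G)$ is the main tool. Without this assumption there are results on particular subquotients, such as the unit functor on some classes of groups \cite{boucunits,barsotti}. To our knowledge there is no classification for $kB$ itself on all finite groups.

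Our first aim is to remove the assumption. Let $k$ have characteristic $q>0$, and let $Q=O^q(G)$ be the smallest normal subgroup of $G$ of $q$-power index. We prove that $G$ is a minimal group of a composition factor of $kB$ if and only if
\[
m_{Q,N}\equiv0\pmod q\quad\text{for all } 1\neq N\le Q \text{ normal in } G,\qquad\text{and}\qquad G\not\cong Q\times C_q .
\]
Theorem \ref{main} gives the corresponding statement for general fibers, and Theorem \ref{kernel} describes the possible minimal evaluations of subfunctors. In the setting of \cite{CY} such an evaluation is always one-dimensional. Here every modular representation of every finite group occurs, even for metabelian $G$ (Theorem \ref{universal}). We do not obtain a closed formula for all composition multiplicities. They are unbounded, and for a natural class of groups we show that they are the composition multiplicities of Burnside Mackey functors (Theorem \ref{mackey}).

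Our second aim concerns the question that closes \cite{CY}. On $p$-groups and in characteristic zero, the kernel of the linearization map on $kB$ is the Dade group tensored with $k$ \cite{BT}. For a non-trivial cyclic $p$-group $A$, the kernel on $kB^A$ is a simple functor $S_{C_p,1}$, for which no natural construction was known. We define a Dade group $D^A$ of $A$-fibered endo-permutation modules and show that it is a fibered $p$-biset functor. Using Bouc's classification \cite{boucdade}, we compute it over $\Z$ and prove that $k\otimes D^A\cong S_{C_p,1}$ (Theorem \ref{dade}).

Section \ref{prel} fixes the notation and collects general facts on minimal groups. In Section \ref{local} we identify the relevant local factors of $kB^A(G)$ with the fibered Burnside algebra of the $q$-group $G/O^q(G)$ and study deflation on them. Section \ref{factors} contains the results on composition factors, and the last section is devoted to the Dade group.

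\section{Fibered Bisets and Minimal Groups}\label{prel}

Throughout, $A$ is an abelian group such that $G^*=\Hom(G,A)$ is finite for every finite group $G$, and $k$ is an algebraically closed field. We follow the conventions of \cite{BC,CY}.

\subsection{Fibered bisets}
The ring $B^A(G)$ has a basis of elements $[U,\phi]_G$, indexed by the conjugacy classes of pairs with $U\le G$ and $\phi\in U^*$. For $\lambda\in G^*$ we abbreviate $[G,\lambda]_G$ to $\lambda$. Multiplication by this element is the \emph{twist} by $\lambda$. In general
\begin{equation}\label{mult}
[U,\phi]_G\cdot x=\Ind_U^G(\phi\cdot\Res^G_Ux).
\end{equation}
For $V\le H\times G$, let $p_1(V),p_2(V)$ be its projections and $k_1(V),k_2(V)$ its intersections with the two factors. For $\psi\in V^*$, write its restriction to $k_1(V)\times k_2(V)$ as $\psi_1\times\psi_2^{-1}$. Transitive fibered bisets compose by the Mackey formula \cite[Corollary 2.5]{BC}
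\[
\Big[\frac{H\times G}{V,\psi}\Big]\Big[\frac{G\times K}{W,\chi}\Big]=\sum_g\Big[\frac{H\times K}{V*{}^{(g,1)}W,\ \psi*{}^{(g,1)}\chi}\Big].
\]
The sum is over those $g\in[p_2(V)\backslash G/p_1(W)]$ for which $\psi_2$ and ${}^g\chi_1$ agree on $k_2(V)\cap{}^gk_1(W)$. Here $*$ is the composition of relations, under which the homomorphisms multiply.

Let $N\unlhd G$ and let $\nu\in N^*$ be $G$-stable. We write $\pi_{N,\nu}$ for the transitive $(G,G)$-biset given by the subgroup $\{(g,h)\mid gN=hN\}$ and the homomorphism $(g,h)\mapsto\nu(gh^{-1})$. These idempotents were introduced in \cite{BC}. We have $\pi_{N,1}=\Inf_{G/N}^G\Def^G_{G/N}$.

\begin{lemma}\label{pi}
\begin{enumerate}
\item[\rm(i)] If $\nu$ and $\phi$ agree on $N\cap U$, then $\pi_{N,\nu}[U,\phi]_G=[NU,\nu\phi]_G$, where $\nu\phi$ is their common extension. Otherwise $\pi_{N,\nu}[U,\phi]_G=0$.
\item[\rm(ii)] The operator $\pi_{N,\nu}$ commutes with restriction to and induction from subgroups containing $N$, and with multiplication by elements inflated from $G/N$. For $\lambda\in G^*$ we have $\lambda\cdot\pi_{N,\nu}(x)=\pi_{N,\nu\lambda|_N}(\lambda x)$.
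\item[\rm(iii)] Let $X=\big[\frac{H\times G}{V,\psi}\big]$. If $p_2(V)<G$, then $X$ factors through $\Res^G_{p_2(V)}$. If $p_2(V)=G$ and $N\le k_2(V)$ is normal in $G$, then $X=X\pi_{N,\psi_2|_N}$. If also $p_1(V)=H$, then $X^{\rm op}X=\pi_{k_2(V),\psi_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each identity between bisets is an instance of the Mackey formula with a single double coset. The statement on inflated elements follows from the other parts of (ii) and \eqref{mult}.
\end{proof}

\subsection{Minimal groups}
An $A$-fibered biset functor over $k$ is a $k$-linear functor $F$ on the category of finite groups with morphism spaces $kB^A(H\times G)$. A \emph{minimal group} of $F$ is a group $G$ of least order with $F(G)\neq0$, and we then call $F(G)$ a \emph{minimal evaluation}. A \emph{composition factor} is a simple subquotient.

Let $E_G$ be the endomorphism algebra of $G$, and let $I_G$ be the ideal spanned by the morphisms that factor through groups of smaller order. We use the following standard facts; see \cite[Chapter 4]{bouc}. Each simple $E_G$-module $V$ is the value at $G$ of a unique simple functor $S_{G,V}$. The group $G$ is minimal for $S_{G,V}$ exactly when $I_GV=0$. The multiplicity of $S_{G,V}$ in $F$ is the multiplicity of $V$ in $F(G)$.

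The \emph{restriction kernel} $\underline F(G)$ consists of the elements of $F(G)$ killed by all morphisms to groups of smaller order. An $E_G$-submodule $M$ of $F(G)$ generates a subfunctor with value $M$ at $G$. Hence the non-zero submodules of $\underline F(G)$ are exactly the values at $G$ of the subfunctors with minimal group $G$.

\begin{lemma}\label{test}
An element $x\in F(G)$ lies in $\underline F(G)$ if and only if it is killed by all proper restrictions and by those $\pi_{L,\lambda}$ that belong to $I_G$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $X=\big[\frac{H\times G}{V,\psi}\big]$ with $|H|<|G|$. We may assume that $p_2(V)=G$ and, after splitting off an induction, that $p_1(V)=H$. By Lemma \ref{pi}(iii), $\pi=\pi_{k_2(V),\psi_2}$ lies in $I_G$ and $Xx=X\pi x=0$.
\end{proof}

We call $x$ \emph{cuspidal} if it is killed by all proper restrictions and by all $\pi_{L,\lambda}$ with $L\neq1$. Cuspidal elements lie in $\underline F(G)$. By Lemma \ref{pi}(iii), a transitive $(G,G)$-biset kills them unless $p_2(V)=G$ and $k_2(V)=1$, in which case it is an automorphism followed by a twist. So the cuspidal elements form an $E_G$-submodule on which $E_G$ acts through $k[G^*\rtimes\Out(G)]$.

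\section{Fibered Burnside functor in positive characteristic}\label{local}

In this section and the next, $k$ has characteristic $q>0$. We fix a finite group $G$ and write $Q=O^q(G)$. A bar denotes images in the $q$-group $\bar G=G/Q$. A group $R$ is \emph{$q$-perfect} if $O^q(R)=R$. A \emph{character} is a homomorphism to $k^\times$.

\subsection{The ring structure}
For $H\le G$, let $\br_H:kB^A(G)\to kH^*$ be restriction to $H$, followed by the map that keeps the terms $[H,\phi]_H$ and discards the others. It sends a fibered set to the sum of the homomorphisms by which $H$ acts on its $H$-stable fibers. It is an algebra map, so each character $\eta$ of $H^*$ gives a \emph{species} $s_{H,\eta}=\eta\circ\br_H$.

Let $R=O^q(H)$. Then $R^*$ is a $q'$-group, and $H^*=(H/R)^*\times H^*_{q'}$. Restriction $H^*_{q'}\to(R^*)^H$ is injective. It is also surjective, since the composite of $\lambda\in(R^*)^H$ with the transfer restricts to $\lambda^{|H:R|}$. By coprime action, $R^*=(R^*)^H\times[R^*,H]$. Hence the characters of $H^*$ are the maps $\theta_H:\lambda\mapsto\theta(\lambda|_R)$, each for a unique $H$-stable character $\theta$ of $R^*$. The $q$-group $H/R$ permutes the $R$-stable fibers of a fibered set, and its non-trivial orbits contribute zero to $s_{R,\theta}$. Therefore
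\begin{equation}\label{cong}
s_{H,\theta_H}=s_{R,\theta}.
\end{equation}
The next lemma is a form of results of Dress \cite{dress69,dress}.

\begin{lemma}\label{idem}
\begin{enumerate}
\item[\rm(i)] Every algebra map $kB^A(G)\to k$ equals $s_{R,\eta}$ for some $q$-perfect $R\le G$ and some character $\eta$ of $R^*$.
\item[\rm(ii)] Let $\theta$ be a $G$-stable character of $Q^*$. There is a primitive idempotent $f_{G,\theta}$ of $kB^A(G)$ such that, for $q$-perfect $R$, the value $s_{R,\eta}(f_{G,\theta})$ is $1$ if $(R,\eta)=(Q,\theta)$ and $0$ otherwise. It involves only elements $[U,\phi]_G$ with $\phi$ of order prime to $q$.
\item[\rm(iii)] Multiplication by $1-\sum_\theta f_{G,\theta}$ is induced by an element of $I_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be an algebra map, and choose $H$ minimal with $s([H,\phi]_G)\ne0$ for some $\phi$. If $\br_H(x)=0$, then by \eqref{mult} the product $x\cdot[H,\phi]_G$ involves only proper subgroups of $H$, so $s(x)=0$. Thus $s$ factors through the subalgebra $\br_H(kB^A(G))$ of $kH^*$, and it extends to $kH^*$ by lying over. Now \eqref{cong} gives (i).

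The primitive idempotents of a finite-dimensional commutative $k$-algebra correspond to its algebra maps to $k$. So for (ii) we must separate $s_{Q,\theta}$ from the other $s_{R,\eta}$. Note that $R\le Q$. If $R<Q$, let $T/R$ be a Sylow $q$-subgroup of $N_G(R)/R$. Then $s_{R,\eta}([T,1]_G)=|N_G(R):T|\neq0$, whereas $s_{Q,\theta}([T,1]_G)=0$.

Now let $R=Q$. Each $\lambda\in Q^*$ extends to a homomorphism $\tilde\lambda$ of $q'$-order on its stabilizer $U$ in $G$, and $\br_Q([U,\tilde\lambda]_G)$ is the orbit sum of $\lambda$. Hence the image of $\br_Q$ contains the $G$-fixed idempotent $\epsilon_\theta=|Q^*|^{-1}\sum_\lambda\theta(\lambda)^{-1}\lambda$, which separates $\theta$ from $\eta$. All the separating elements lie in the subalgebra spanned by the $[U,\phi]_G$ with $\phi$ of $q'$-order. So $f_{G,\theta}$ lies in this subalgebra too.

Finally, by \eqref{cong}, every character of $G^*$ kills the idempotent $\br_G(1-\sum f_{G,\theta})$, which is therefore zero. Part (iii) follows from \eqref{mult}.
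\end{proof}

An idempotent is determined by the values of the species. Comparing these values gives
\begin{equation}\label{res}
\Res^G_Hf_{G,\theta}=f_{H,\theta}\ \text{ if } Q\le H,\qquad \Res^G_Hf_{G,\theta}=0\ \text{ otherwise.}
\end{equation}
For $N\unlhd G$, let $\theta^N$ be the restriction of $\theta$ to $(QN/N)^*\le Q^*$. The same comparison gives
\begin{equation}\label{inf}
f_{G,\theta}\cdot\Inf_{G/N}^Gf_{G/N,\theta^N}=f_{G,\theta},\qquad \Inf_{G/N}^Gf_{G/N,\theta^N}=f_{G,\theta}\ \text{ if } N\cap Q=1.
\end{equation}
The algebra $f_{G,\theta}kB^A(G)$ is local with residue field $k$, so its units of finite $q'$-order are scalars. Hence
\begin{equation}\label{tw}
\lambda f_{G,\theta}=\theta(\lambda|_Q)f_{G,\theta}\qquad\text{for }\lambda\in G^*_{q'}.
\end{equation}

\begin{prop}\label{iota}
The map $\iota_\theta:y\mapsto f_{G,\theta}\cdot\Inf_{\bar G}^Gy$ is an algebra isomorphism from $kB^A(\bar G)$ onto $f_{G,\theta}kB^A(G)$.
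\end{prop}

\begin{proof}
By \eqref{mult} and \eqref{res}, $f_{G,\theta}[U,\phi]_G$ is zero unless $Q\le U$. In that case write $\phi=\psi\lambda$ with $\psi\in\bar U^*$ and $\lambda\in U^*_{q'}$. By \eqref{tw} for $U$, the product is a scalar multiple of $\Ind_U^G(\psi f_{U,\theta})=\iota_\theta([\bar U,\psi]_{\bar G})$. So $\iota_\theta$ is onto.

By \eqref{cong}, $\br_U(f_{U,\theta})$ is the primitive idempotent $|U^*_{q'}|^{-1}\sum_{\lambda\in U^*_{q'}}\theta(\lambda|_Q)^{-1}\lambda$ of $kU^*$. Thus $\iota_\theta([\bar U,\psi]_{\bar G})$ involves $[U,\psi]_G$ with a non-zero coefficient. Its other terms have a smaller subgroup, or a homomorphism with non-trivial $q'$-part. So these images are linearly independent.
\end{proof}

\subsection{Deflation numbers}
Let $N\unlhd Q$, and let $\theta$ be any character of $Q^*$. By Proposition \ref{iota}, the local factors of $kB^A(Q)$ and $kB^A(Q/N)$ at $f_{Q,\theta}$ and $f_{Q/N,\theta^N}$ are one-dimensional. So \eqref{inf} and Lemma \ref{pi}(ii) give
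\[
\Def^Q_{Q/N}f_{Q,\theta}=m_{Q,\theta}^N\,f_{Q/N,\theta^N}
\]
for a scalar $m^N_{Q,\theta}\in k$. Clearly
\begin{equation}\label{trans}
m^N_{Q,\theta}=m^M_{Q,\theta}\,m^{N/M}_{Q/M,\theta^M}\qquad\text{for } M\unlhd Q,\ M\le N.
\end{equation}
The Gluck--Yoshida idempotent $e_Q^Q=|Q|^{-1}\sum_X|X|\mu(X,Q)[X,1]_Q$ lies in $\Z_{(q)}B(Q)$, because $Q$ is $q$-perfect \cite{dress69}. The species show that $f_{Q,\theta}=\epsilon_\theta e_Q^Q$. Put $X^\perp=\{\lambda\in Q^*:\lambda|_X=1\}$. Comparing the coefficients of $[Q/N,1]_{Q/N}$, we find that $m^N_{Q,\theta}$ is the reduction of the $q$-integral number
\begin{equation}\label{mformula}
\frac{|(Q/N)^*|}{|Q|\,|Q^*|}\sum_{\substack{XN=Q\\ \theta(X^\perp)=1}}|X|\,|X^\perp|\,\mu(X,Q).
\end{equation}
This is the number found in characteristic zero in \cite[Section 4]{BY}. It equals $m_{Q,N}$ when $A$ is trivial.

Suppose that $N$ is an abelian minimal normal subgroup of $Q$. The proper subgroups $X$ with $XN=Q$ are then the complements of $N$. They are maximal and satisfy $|X^\perp||(Q/N)^*|=|Q^*|$. If $c_\theta$ of them have $\theta(X^\perp)=1$, then \eqref{mformula} equals
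\begin{equation}\label{abelian}
\frac{|(Q/N)^*|}{|Q^*|}-\frac{c_\theta}{|N|}.
\end{equation}
Together with \eqref{trans}, this computes all deflation numbers of solvable groups from a chief series.

\subsection{Actions on local factors}
When $m^N_{Q,\theta}=0$, deflation by $N$ need not vanish on $f_{G,\theta}kB^A(G)$. The next result shows that it does vanish on the part killed by restrictions.

\begin{prop}\label{key}
Let $N\le Q$ be normal in $G$, let $\theta$ be a $G$-stable character of $Q^*$, and put $f=f_{G,\theta}$.
\begin{enumerate}
\item[\rm(i)] If $m^N_{Q,\theta}\neq0$, then multiplication by $f$ on $kB^A(G)$ is induced by an element of $E_G\pi_{N,1}E_G$.
\item[\rm(ii)] If $m^N_{Q,\theta}=0$, and $y\in kB^A(\bar G)$ is killed by all proper restrictions, then $\pi_{N,\nu}(\iota_\theta y)=0$ for every $G$-stable $\nu\in N^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w=\pi_{N,\nu}(f)$. By Lemma \ref{pi}(ii) and \eqref{res},
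\begin{equation}\label{w}
\pi_{N,\nu}(\iota_\theta y)=w\cdot\Inf_{\bar G}^Gy\quad\text{for all } y,\qquad \Res^G_Qw=\pi_{N,\nu}(f_{Q,\theta}).
\end{equation}
For (i), take $\nu=1$. Then $s_{Q,\theta}(fw)=m^N_{Q,\theta}\ne0$, so $fw$ has an inverse $u$ in the local algebra $fkB^A(G)$. By \eqref{w} and Proposition \ref{iota}, we have $u\cdot\pi_{N,1}(fx)=fx$ for all $x$. This proves (i).

For (ii), put $f'=\Inf_{G/N}^Gf_{G/N,\theta^N}$ and $z=f'\cdot\Inf_{\bar G}^Gy$. By \eqref{inf} and Lemma \ref{pi}(ii) we have $w=f'w$, so we must show that $wz=0$. Let $N\le U<G$. If $Q\not\le U$, then $\Res^G_Uf'=0$ by \eqref{res} for $G/N$. If $Q\le U$, then $\Res^G_U\Inf_{\bar G}^Gy=0$ by hypothesis. In both cases $[U,\phi]_G\cdot z=0$. All subgroups occurring in $w$ contain $N$, so it remains to show that $\br_G(w)=0$.

A term $[G,\phi]_G$ of $w$ comes from a term $[U,\phi|_U]_G$ of $f$ with $NU=G$. The $q$-part of $\phi$ is trivial on $U$ by Lemma \ref{idem}(ii), and it is trivial on $Q$. Hence it is trivial, and $\br_G(w)$ lies in the semisimple algebra $kG^*_{q'}$. By \eqref{cong}, it therefore suffices to show that $\br_Q(w)=0$.

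We use the second identity in \eqref{w}. If $\nu$ does not extend to $Q$, then $\br_Q(w)=0$ by Lemma \ref{pi}(i). If $\nu=\lambda|_N$ with $\lambda\in Q^*$, then by Lemma \ref{pi}(ii) and \eqref{tw},
\[
\pi_{N,\nu}(f_{Q,\theta})=\theta(\lambda)^{-1}\,\lambda\cdot\Inf_{Q/N}^Q\Def^Q_{Q/N}f_{Q,\theta}=0. \qedhere
\]
\end{proof}

\section{Composition factors over finite groups}\label{factors}

We call $(G,\theta)$ a \emph{modular $B$-pair} if $\theta$ is a $G$-stable character of $Q^*$ and $m^N_{Q,\theta}=0$ for all $1\ne N\le Q$ normal in $G$. By \eqref{trans}, it suffices to test the minimal normal subgroups of $G$ that lie in $Q$. We call $G$ \emph{exceptional} if $A$ has no element of order $q$ and $G\cong Q\times C_q$.

We begin with the minimal evaluations. If $L\unlhd G$ and $L\cap Q=1$, we identify $L$ with its image $\bar L$. Let $Y(G)$ be the space of elements of $kB^A(\bar G)$ that are killed by all proper restrictions, and by $\pi_{\bar L,\lambda}$ whenever $L\cap Q=1$ and $\pi_{L,\lambda}\in I_G$. If $A$ has no element of order $q$, the second condition says that the deflations by these non-trivial subgroups $\bar L$ vanish.

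\begin{theorem}\label{kernel}
We have
\[
\underline{kB^A}(G)=\bigoplus_{\theta}\iota_\theta\big(Y(G)\big),
\]
where $\theta$ runs over the characters for which $(G,\theta)$ is a modular $B$-pair. For such $\theta$, the element $\iota_\theta y$ is cuspidal if $y$ is killed by all proper restrictions and by all $\pi_{\bar L,\lambda}$ with $1\ne L\unlhd G$ and $L\cap Q=1$.
\end{theorem}

\begin{proof}
Let $f^B$ be the sum of the $f_{G,\theta}$ over the modular $B$-pairs. By Lemma \ref{idem}(iii) and Proposition \ref{key}(i),
\begin{equation}\label{fB}
\text{multiplication by } 1-f^B \text{ is induced by an element of } I_G.
\end{equation}
The restriction kernel is an ideal killed by $I_G$. So it is the sum of its intersections with the factors $f_{G,\theta}kB^A(G)$ of modular $B$-pairs.

Fix such a pair and let $x=\iota_\theta y$. By \eqref{res} and Proposition \ref{iota} for the subgroups containing $Q$, all proper restrictions of $x$ vanish if and only if those of $y$ do. Assume that they do, and consider $\pi_{L,\lambda}$. If $N=L\cap Q\neq1$, then $\pi_{L,\lambda}x=\pi_{L,\lambda}\pi_{N,\lambda|_N}x=0$ by Proposition \ref{key}(ii). If $L\cap Q=1$, then $f_{G,\theta}$ is inflated from $G/L$ by \eqref{inf}, and Lemma \ref{pi}(i),(ii) gives $\pi_{L,\lambda}x=\iota_\theta(\pi_{\bar L,\lambda}y)$. Both assertions follow, the first one by Lemma \ref{test}.
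\end{proof}

To decide when $Y(G)$ is non-zero, we construct an element for each $q$-group.

\begin{lemma}\label{qgroup}
For a $q$-group $P$, put
\[
y_P=[1,1]_P-\sum_{(C,\gamma)}[C,\gamma]_P\in kB^A(P),
\]
where $C$ runs over the central subgroups of order $q$ and $\gamma$ runs over $C^*$. Then $y_P$ is fixed by twists and automorphisms. It is cuspidal unless $|P|=q$ and $A$ has no element of order $q$.
\end{lemma}

\begin{proof}
The invariance is clear. Every non-trivial normal subgroup contains a central subgroup $C_0$ of order $q$. So by Lemma \ref{pi}(iii), among the idempotents it is enough to apply $\pi=\pi_{C_0,\gamma_0}$. The images of $[1,1]_P$ and $[C_0,\gamma_0]_P$ cancel, and the other terms with $C=C_0$ are killed. A term with $C\neq C_0$ is sent to $[C_0C,\gamma_0\gamma]_P$, and each such image arises from exactly $q$ pairs. Hence $\pi y_P=0$.

Let $M$ be a maximal subgroup of $P$, and put $Z=\Omega_1(Z(P))$. Restriction to $M$ multiplies $[1,1]$, and each $[C,\gamma]$ with $C\le M$, by $q$. It sends each remaining term to $[1,1]_M$. The number of remaining terms is $0$ if $Z\le M$, and $|Z\cap M|\,|C_q^*|$ otherwise. This number is divisible by $q$ unless $M=1$ and $C_q^*=1$.
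\end{proof}

For a $G$-stable character $\theta$ of $Q^*$, let $k_\theta$ be the one-dimensional module for $G^*\rtimes\Out(G)_\theta$ on which $G^*$ acts by $\theta_G$ and the stabilizer $\Out(G)_\theta$ acts trivially. Let $V_\theta$ be the module induced from $k_\theta$ to $G^*\rtimes\Out(G)$. It is simple, because its $G^*$-weights are distinct and are permuted transitively. We can now state the main theorem.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $q>0$. For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $G$ is a minimal group of a composition factor of $kB^A$.
\item[\rm(b)] $G$ is a minimal group of a subfunctor of $kB^A$.
\item[\rm(c)] $G$ is not exceptional, and $(G,\theta)$ is a modular $B$-pair for some $\theta$.
\end{enumerate}
If these conditions hold, then $S_{G,V_\theta}$ is a composition factor for every modular $B$-pair $(G,\theta)$. If moreover $G$ is $q$-perfect, then these are the only composition factors with minimal group $G$, and each has multiplicity one.
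\end{theorem}

\begin{proof}
Assume (c). If $|\bar G|=q$ and $A$ has no element of order $q$, put $y=[1,1]_{\bar G}$. Its proper restriction vanishes, and since $G$ is not exceptional, no non-trivial normal subgroup of $G$ meets $Q$ trivially. In all other cases put $y=y_{\bar G}$. By Theorem \ref{kernel} and Lemma \ref{qgroup}, the non-zero element $x_\theta=\iota_\theta y$ is cuspidal for each modular $B$-pair $(G,\theta)$. This gives (b). By \eqref{tw} and the invariance of $y$, the group $G^*$ acts on $x_\theta$ by $\theta_G$, and $\Out(G)$ permutes the $x_\theta$ as it permutes the $\theta$. So $x_\theta$ generates $V_\theta$, and $S_{G,V_\theta}$ is a composition factor.

If (b) holds, then $\underline{kB^A}(G)$ contains a simple $E_G$-module $V$. It is killed by $I_G$, so $S_{G,V}$ is a composition factor with minimal group $G$. This gives (a).

Suppose that (c) fails. We claim that some element of $I_G$ acts as the identity on $kB^A(G)$. Then no simple subquotient of $kB^A(G)$ is killed by $I_G$, and (a) fails. If there is no modular $B$-pair, the claim is \eqref{fB}. Otherwise $G=Q\times C$ is exceptional, and we identify $G/C$ with $Q$. Put $e=f_{Q,\theta}$. By Proposition \ref{iota} and \eqref{inf}, the factor $f_{G,\theta}kB^A(G)$ has basis $u=\Inf_{G/C}^Ge$ and $v=\Ind_Q^Ge$. Deflation by $C$ sends both $u$ and $v$ to $e$. Restriction to $Q$ sends $u$ to $e$ and $v$ to $qe=0$. Hence the element
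\[
\Ind_Q^G\,\Def^G_{G/C}+\big(\Inf_{G/C}^G-\Ind_Q^G\big)\Res^G_Q
\]
of $I_G$ fixes $u$ and $v$. Together with Lemma \ref{idem}(iii), this proves the claim.

Finally, let $G=Q$. Then $Y(G)=k$, so $\underline{kB^A}(G)=f^BkB^A(G)$ is the direct sum of one copy of $V_\theta$ for each $\Out(G)$-orbit of modular $B$-pairs. These modules are pairwise non-isomorphic. By \eqref{fB}, no composition factor of $kB^A(G)/\underline{kB^A}(G)$ is killed by $I_G$.
\end{proof}

\begin{rem}
For a $p$-group $G$ with $p\neq q$ we have $Q=G$. If $A$ is a non-trivial cyclic $p$-group and $G$ is elementary abelian, then \eqref{abelian} gives the three constants of \cite[Proposition 4.2]{CY}. Theorem \ref{main} then returns the list of composition factors found there.
\end{rem}

The criterion often takes a purely group-theoretic form. For $q=2$, the next result covers every supersolvable group.

\begin{coro}\label{frattini}
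Suppose that $Q$ is solvable and that every prime divisor of $|Q|$ is congruent to $1$ modulo $q$. Then $G$ is a minimal group of a composition factor of $kB^A$ if and only if the Frattini subgroup $\Phi(Q)$ is trivial and $G$ is not exceptional. In this case $(G,1)$ is a modular $B$-pair.
\end{coro}

\begin{proof}
For $N=\Phi(Q)$, only $X=Q$ contributes to \eqref{mformula}, so $m^N_{Q,\theta}\neq0$ for all $\theta$. Hence the condition is necessary. If $\Phi(Q)=1$, then each minimal normal subgroup $M$ of $Q$ is a complemented abelian $\ell$-group for some prime $\ell$. It has $|Z^1(Q/M,M)|$ complements. So for $\theta=1$ both terms of \eqref{abelian} are powers of $\ell$, and $m^M_{Q,1}=0$. Now apply \eqref{trans} and Theorem \ref{main}.
\end{proof}

Next we show that, unlike the minimal groups, the modules attached to them can be arbitrary.

\begin{theorem}\label{universal}
Let $\Gamma$ be a finite group and let $W\neq 0$ be a finite-dimensional $k\Gamma$-module. There are a metabelian supersolvable group $G$, a surjection $G^*\rtimes\Out(G)\to\Gamma$ and a subfunctor $F$ of $kB^A$ with minimal group $G$, such that $F(G)$ is the inflation of $W$. In particular, the composition multiplicities of $kB^A$ are unbounded.
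\end{theorem}

\begin{proof}
Choose $n\ge1$ such that $W$ embeds in $(k\Gamma)^n$. Let $P$ be the free $\Z/q^{n+1}$-module with basis $(b_v)_{v\in\Gamma}$ and dual basis $(\chi_v)_{v\in\Gamma}$. Put $\chi_{v,1}=\chi_v$, and $\chi_{v,g}=\chi_v+q\chi_{vg}$ for $1\neq g\in\Gamma$. Choose distinct primes $\ell_g\equiv1\pmod{q^{n+1}}$ for $g\in\Gamma$, and embeddings of $\Z/q^{n+1}$ in $\F_{\ell_g}^\times$. Let $C_{v,g}$ be the group $\F_{\ell_g}$, on which $P$ acts through $\chi_{v,g}$. Define
\[
Q=\prod_{v,g\in\Gamma}C_{v,g},\qquad G=Q\rtimes P.
\]
Then $O^q(G)=Q$. As $P$ acts faithfully, every non-trivial normal subgroup of $G$ meets $Q$. By Corollary \ref{frattini}, $(G,1)$ is a modular $B$-pair.

An automorphism of $G$ induces an automorphism of $P$ that preserves the set $\{\chi_{v,g}\mid v\in\Gamma\}$ for each $g$. Taking $g=1$, we see that it permutes the $\chi_v$ by a permutation $\sigma$ of $\Gamma$. For $g\ne1$ we get $\chi_{\sigma(v)}+q\chi_{\sigma(vg)}=\chi_w+q\chi_{wg}$ for some $w$. Reduction modulo $q$ gives $w=\sigma(v)$, and then $\sigma(vg)=\sigma(v)g$. So $\sigma$ is a left translation. Every left translation is induced by an automorphism of $G$, and we obtain a surjection $\Out(G)\to\Gamma$.

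For $v\in\Gamma$ and $1\le j\le n$, let $U_{v,j}=\langle q^jb_v\rangle$ and $y_{v,j}=\sum_{\psi\in U_{v,j}^*}[U_{v,j},\psi]_P$. The subgroups $U_{v,j}$ are distinct and lie in $\Phi(P)$. Since $P$ is abelian, all proper restrictions kill $y_{v,j}$. By Theorem \ref{kernel}, the linearly independent elements $\iota_1(y_{v,j})$ are cuspidal. They are fixed by twists, and $\Out(G)$ permutes them through the regular action of $\Gamma$ on the index $v$. So they span a copy of $(k\Gamma)^n$. Let $F$ be the subfunctor generated by a copy of $W$ inside it.
\end{proof}

For a class of groups with rigid deflations, we can identify all the multiplicities. For a finite group $\Gamma$, let $kB_\Gamma$ be the Burnside Mackey functor of $\Gamma$. Let $S^\Gamma_{P,V}$ be the simple Mackey functor with minimal subgroup $P$ and value $V$ at $P$; see \cite{TW}.

\begin{theorem}\label{mackey}
Let $A$ be trivial, and let $Q$ be a $q$-perfect solvable $B$-group with trivial center. For a $q$-subgroup $P$ of $\Gamma=\Out(Q)$, let $G_P$ be its preimage in $\Aut(Q)$, so that $\Out(G_P)=N_\Gamma(P)/P$. Then for every simple $k\Out(G_P)$-module $V$, the multiplicity of $S_{G_P,V}$ in $kB$ equals that of $S^\Gamma_{P,V}$ in $kB_\Gamma$.
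\end{theorem}

\begin{proof}
We first show that each $G=G_P$ is a $B$-group. Recall that for an abelian minimal normal subgroup $N$, the vanishing of $m_{G,N}$ means that $N$ has exactly $|N|$ complements. As $Z(Q)=1$, this gives $\Phi(Q)=1$ and $H^1(Q/M,M)=0$ for every minimal normal subgroup $M$ of $Q$.

A minimal normal subgroup $N$ of $G$ lies in $Q$ and is a direct product of such subgroups $M$. It has a complement $X$ in $Q$ because $\Phi(Q)=1$, and $H^1(Q/N,N)=0$ because inflation is injective on $H^1$. So the complements of $N$ in $Q$ are conjugate. There are $|N|$ of them, since $C_N(X)\le Z(Q)=1$. By the Frattini argument, $X\mapsto N_G(X)$ is a bijection from them to the complements of $N$ in $G$. Hence $m_{G,N}=0$.

Put $f_P=f_{G_P,1}$. It is the reduction of the sum of the idempotents $e_H^{G_P}$ over the classes of subgroups $H\ge Q$ \cite{dress69}. So every element of $f_PkB(G_P)$ lifts to a rational combination of the $\Ind_H^{G_P}e_H^H$ with $H\ge Q$. Each such $H$ is a $B$-group and meets every non-trivial normal subgroup of $G_P$. Therefore all proper deflations kill $f_PkB(G_P)$.

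It follows that a transitive biset kills $f_PkB(G_P)$ unless it consists of restriction to some $G_R$ with $R\le P$, an isomorphism of $G_R$ onto a section $T/T_0$ of the target group, inflation and induction. If the target is $G_{P'}$ and the result survives multiplication by $f_{P'}$, then $Q\le T$. Comparing $O^q(T/T_0)$ with $Q$ gives $T_0\cap Q=1$, so $T_0=1$. The isomorphism $G_R\to T$ is then conjugation by an element of $\Aut(Q)$.

For a subquotient $F$ of $kB$, put $\mathcal M(F)(P)=f_PF(G_P)$. This is a Mackey functor on the $q$-subgroups of $\Gamma$, and we have just shown that all morphisms between the groups $G_P$ act on it through the Mackey operations. So the exact construction $\mathcal M$ sends each composition factor of $kB$ to zero or to a simple functor. By Proposition \ref{iota}, $\mathcal M(kB)$ is the restriction of $kB_\Gamma$ to $q$-subgroups, and this restriction preserves the multiplicity of $S^\Gamma_{P,V}$.

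Let $S$ be a composition factor. If $\mathcal M(S)\cong S^\Gamma_{P,V}$, then $f_PS(G_P)\cong V$ is killed by all proper restrictions and deflations, so $S\cong S_{G_P,V}$. Conversely, if $S\cong S_{G_P,V}$, then $\mathcal M(S)$ has value $V$ at $P$ by Lemma \ref{idem}(iii), and it vanishes at smaller subgroups.
\end{proof}

For example, take $q=2$ and $Q=A_4$, so that $\Gamma=C_2$. Then $S_{S_4,k}$ occurs exactly twice in $kB$.

\section{Fibered Dade group}

In this section $p$ is a prime, all groups are $p$-groups, and $A$ is a non-trivial finite abelian $p$-group. For a functor $F$ with values in abelian groups, $F^\vee$ denotes its $\Z$-dual, on which a biset acts by the transpose of its opposite.

\subsection{From biset functors to fibered biset functors}
We combine two constructions from \cite{bouc}, the shift of a functor and the faithful part of an evaluation. The use of the shift to describe $B^A$ goes back to Romero \cite{romero}.

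For a subgroup $Z\le A$ of order $p$, let $j_Z$ be the $(P\times A,P\times A)$-biset of deflation by $Z$ followed by inflation. These are commuting idempotents. Put $\partial=\prod_Z(1-j_Z)$. For a $p$-biset functor $F$, define
\[
F^A(P)=\partial F(P\times A)=\bigcap_Z\ker\big(\Def^{P\times A}_{(P\times A)/Z}\big).
\]

\begin{prop}\label{shift}
The assignment $F\mapsto F^A$ is an exact functor from $p$-biset functors to $A$-fibered $p$-biset functors, and it commutes with duality. It sends the Burnside functor to the fibered Burnside functor $B^A$.
\end{prop}

\begin{proof}
Regard an $A$-fibered $(P',P)$-biset $X$ as an ordinary $(P'\times A,P\times A)$-biset $\tilde X$, with the same action of $A$ on both sides. Both $j_Z\tilde X$ and $\tilde Xj_Z$ equal $X/Z$, so $\tilde X$ maps $F^A(P)$ into $F^A(P')$. The identity fibered biset gives the identity biset.

For a fibered $(P'',P')$-biset $Y$, the composite $\tilde Y\tilde X$ is the amalgamated product $Y\times_{AP'}X$. By definition, its $A$-free part is the composite of the fibered bisets. Each remaining orbit $O$ is fixed pointwise by some $Z$, because $A$ is central. Then $O=Oj_Z$, so $O\partial=0$. This proves that $F^A$ is a fibered biset functor.

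Exactness holds because $\partial$ is idempotent. Compatibility with duality holds because $\partial^{\rm op}=\partial$ and $X\mapsto\tilde X$ commutes with taking opposites. Finally, $\partial$ kills the transitive $(P\times A)$-sets that are not $A$-free, and it is the identity modulo their span. So $X\mapsto\partial X$ is an isomorphism from $B^A(P)$ onto $\partial B(P\times A)$. It is natural by the computation above.
\end{proof}

Let $R$ be the functor of rational representations. By the Ritter--Segal theorem there is an exact sequence $0\to K\to B\to R\to0$. Proposition \ref{shift} turns it into
\[
0\longrightarrow K^A\longrightarrow B^A\stackrel{\lin}{\longrightarrow}R^A\longrightarrow0 .
\]
The group $R^A(P)$ is spanned by the irreducible rational representations of $P\times A$ that are faithful on $A$. So it is zero if $A$ is not cyclic. If $A=\langle\zeta\rangle\le\mathbb C^\times$, it is the representation ring of $P$ over $\Q(\zeta)$, and $\lin$ is the monomial linearization map.

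\subsection{Fibered endo-permutation modules}
Let $D(G)$ be the Dade group of $G$ over $\F_p$. Each of its elements contains a unique indecomposable capped endo-permutation module. Over the prime field the Galois twists in \cite[Section 3]{BT} are trivial, so $D$ is a $p$-biset functor, with tensor induction as induction and the Brauer quotient as deflation. We call $D^A$ the \emph{$A$-fibered Dade functor}.

We say that an $\F_p[P\times A]$-module $M$ is an \emph{$A$-fibered endo-permutation module} for $P$ if
\[
\End_{\F_p}(M)\cong\F_p\oplus\F_pX
\]
for some $A$-fibered $P$-set $X$. These are relatively endotrivial modules in the sense of Lassueur \cite{lassueur}, where descriptions by kernels of deflations also appear.

\begin{prop}
The elements of $D^A(P)$ correspond bijectively to the isomorphism classes of indecomposable $A$-fibered endo-permutation modules for $P$.
\end{prop}

\begin{proof}
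For such a module, the Brauer quotient of $\End(M)$ at each $Z$ is one-dimensional. So its class lies in $D^A(P)$.

Conversely, let $M$ be the indecomposable module in a class of $D^A(P)$. Put $G=P\times A$, and let $Y$ be a $G$-stable basis of $E=\End(M)$. The Brauer quotient $E(Z)=\End(M_Z)$ has the $G$-stable basis $Y^Z$, so $E^G\to E(Z)^G$ is onto. As $E^G$ is local, $M_Z$ is indecomposable. Its class is trivial, so $M_Z=\F_p$ and $|Y^Z|=1$. Since $M$ is capped, $Y$ has a $G$-fixed point. This is the only point fixed by any $Z$, so $A$ acts freely on its complement.
\end{proof}

We need three known results. For a non-empty $G$-set $X$, let $\Omega_X\in D(G)$ be the class of the kernel of the augmentation $\F_pX\to\F_p$. These classes generate a subfunctor $D^\Omega$. Define $\omega_X\in B^\vee(G)$ by $\omega_X(G/H)=1$ if $X^H\neq\emptyset$, and $\omega_X(G/H)=0$ otherwise.
\begin{enumerate}
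\item[(D1)] There is a surjective morphism $\Psi:B^\vee\to D^\Omega$ with $\Psi(\omega_X)=\Omega_X$. It induces an isomorphism $B^\vee/R^\vee\cong D^\Omega/D^\Omega_\tors$ \cite{boucremark}.
\item[(D2)] The kernel of $\Psi$ at $G$ is spanned by the functions $\mathrm{Dim}\,V:G/H\mapsto\dim V^H$, for real representations $V$ of $G$. See \cite{BoYa} and \cite[III.5]{tomdieck}.
\item[(D3)] We have $D=D^\Omega+D_\tors$. Choose a genetic subgroup $S$ for each irreducible rational representation $W$ of $G$, and put $G_W=N_G(S)/S$. Then $D_\tors(G)$ is the direct sum of the groups of torsion endotrivial modules of the $G_W$, embedded by inflation and tensor induction \cite[Sections 7 and 8]{boucdade}.
\end{enumerate}
In (D3), $W$ is inflated and induced from the faithful irreducible rational representation of $G_W$, and has the same endomorphism algebra. The group $G_W$ is cyclic, generalized quaternion, dihedral or semidihedral.

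Write $b(P)$ and $c(P)$ for the ranks of $B^A(P)$ and $R^A(P)$.

\begin{theorem}\label{dade}
Let $A$ be a non-trivial finite abelian $p$-group.
\begin{enumerate}
\item[\rm(i)] There are isomorphisms of $A$-fibered $p$-biset functors $D^A/D^A_\tors\cong(K^A)^\vee$ and $(D^A)^\vee\cong K^A$.
\item[\rm(ii)] If $|A|\ge3$, there is an exact sequence of $A$-fibered $p$-biset functors
\[
0\longrightarrow(R^A)^\vee\stackrel{2\,\lin^\vee}{\longrightarrow}(B^A)^\vee\longrightarrow D^A\longrightarrow0 .
\]
Thus $D^A(P)$ is generated by the $\Omega_X$ for transitive $A$-fibered $P$-sets $X$, and
\[
D^A(P)\cong\Z^{\,b(P)-c(P)}\oplus(\Z/2)^{c(P)}.
\]
If $|A|=2$, then $D^A(P)\cong\Z^{\,b(P)-c(P)}\oplus D_\tors(P)$.
\item[\rm(iii)] Let $A$ be cyclic and let $k$ have characteristic different from $p$. Then $k\otimes(D^A)^\vee$ is the unique maximal subfunctor of $kB^A$ on $p$-groups. If $k$ has characteristic zero, then $k\otimes D^A\cong S_{C_p,1}$, and there is an exact sequence
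\[
0\longrightarrow k\otimes D^A\longrightarrow kB^A\longrightarrow kR^A\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By (D1) and (D3), $D/D_\tors\cong K^\vee$. Proposition \ref{shift} gives (i).

For (ii), put $G=P\times A$ and consider the summand of $D_\tors(G)$ indexed by $W$. Each $Z\le A$ of order $p$ lies in $N_G(S)$, and $j_Z$ commutes with inflation and tensor induction from $G_W$. If $Z\le S$, then $j_Z$ is the identity on this summand. Otherwise it is zero there, since proper deflations of endotrivial modules vanish. So $D^A_\tors(P)$ is the sum of the summands for which $W$ is faithful on $A$. For such $W$, the group $A$ embeds in the center of $G_W$.

Suppose that $|A|=2$. These $W$ are the products of the irreducible rational representations of $P$ with the sign of $A$, and this operation preserves endomorphism algebras. The endomorphism algebra determines $G_W$, apart from the groups of order $1$ and $2$, which have no non-trivial endotrivial classes. Hence $D^A_\tors(P)\cong D_\tors(P)$, and (i) gives the free rank.

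Suppose that $|A|\ge3$. Then each relevant $G_W$ has a center of order at least $3$, so it is cyclic. Its endotrivial classes are generated by a syzygy, and therefore $D^A=(D^\Omega)^A$. By (D1) and Proposition \ref{shift}, $\Psi$ maps $(B^A)^\vee$ onto $D^A$.

We have $j_Z\,\mathrm{Dim}\,V=\mathrm{Dim}\,V^Z$. So by (D2), the kernel is spanned by the $\mathrm{Dim}\,V$ with $V$ irreducible and faithful on $A$. Such a $V$ is a summand of $\mathbb R\otimes W$ for a unique irreducible rational $W$, which is faithful on $A$. As $G_W$ is cyclic of order at least $3$, the algebra $\End_{\Q G}(W)$ is a totally imaginary field. Hence $V$ occurs once in $\mathbb R\otimes W$ and has endomorphism algebra $\mathbb C$. Since $\mathrm{Dim}\,V$ sends a $G$-set $X$ to $\dim\Hom_{\mathbb RG}(\mathbb RX,V)$, it equals $2\,\lin^\vee(W^\vee)$, where $W^\vee$ is the dual basis element of $W$. This proves exactness.

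The map $\lin^\vee$ is split injective at each $P$, which gives the structure of $D^A(P)$. The $\omega_X$ for transitive $A$-fibered sets $X$ form a basis of $(B^A)^\vee(P)$ by triangularity, which gives the generators.

For (iii), note that $K^A(P)$ is a direct summand of $B^A(P)$, so $k\otimes K^A$ is a subfunctor of $kB^A$. It vanishes at the trivial group and has dimension $(p+1)-p=1$ at $C_p$. By \cite[Theorems 4.1 and 4.2]{CY}, the only subfunctor with minimal group $C_p$ is the unique maximal one, and in characteristic zero it is $S_{C_p,1}$. In that case $k\otimes D^A$ is its dual by (i). This dual is simple, has minimal group $C_p$, and has the trivial module as its value there. So it is again $S_{C_p,1}$.
\end{proof}

\begin{rem}
Part (iii) also applies in positive characteristic different from $p$. So all the composition factors found in \cite{CY}, except the simple head, come from the single integral functor $D^A$, whatever the characteristic.
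\end{rem}

\begin{thebibliography}{99}

\bibitem{barsotti} Barsotti J., ``On the unit group of the Burnside ring for some solvable groups as a biset functor'', \textit{arXiv:1710.11218}.

\bibitem{BC} Boltje R., Co\c{s}kun O., ``Fibered biset functors'', \textit{Adv. Math.} 339 (2018) 540--598.

\bibitem{BY} Boltje R., Y\i lmaz D., ``The $A$-fibered Burnside ring as $A$-fibered biset functor in characteristic zero'', \textit{Algebr. Represent. Theory} 24 (2021) 1359--1385.

\bibitem{bouc96} Bouc S., ``Foncteurs d'ensembles munis d'une double action'', \textit{J. Algebra} 183 (1996) 664--736.

\bibitem{boucremark} Bouc S., ``A remark on the Dade group and the Burnside group'', \textit{J. Algebra} 279 (2004) 180--190.

\bibitem{boucdade} Bouc S., ``The Dade group of a $p$-group'', \textit{Invent. Math.} 164 (2006) 189--231.

\bibitem{boucunits} Bouc S., ``The functor of units of Burnside rings for $p$-groups'', \textit{Comment. Math. Helv.} 82 (2007) 583--615.

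\bibitem{bouc} Bouc S., Biset functors for finite groups, Lecture Notes in Math. 1990, Springer, Berlin (2010).

\bibitem{BCR} Bouc S., Calder\'on J.M., Romero N., ``The prime ideals of the Burnside biset functor in characteristic zero'', \textit{arXiv:2612.00643}.

\bibitem{BT} Bouc S., Th\'evenaz J., ``The group of endo-permutation modules'', \textit{Invent. Math.} 139 (2000) 275--349.

\bibitem{BoYa} Bouc S., Yal\c{c}\i n E., ``Borel--Smith functions and the Dade group'', \textit{J. Algebra} 311 (2007) 821--839.

\bibitem{CY} Co\c{s}kun O., Y\i lmaz D., ``Fibered $p$-biset functor structure of the fibered Burnside rings'', \textit{arXiv:1712.03460}.

\bibitem{tomdieck} tom Dieck T., Transformation groups, de Gruyter, Berlin (1987).

\bibitem{dress69} Dress A., ``A characterisation of solvable groups'', \textit{Math. Z.} 110 (1969) 213--217.

\bibitem{dress} Dress A., ``The ring of monomial representations, I. Structure theory'', \textit{J. Algebra} 18 (1971) 137--157.

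\bibitem{lassueur} Lassueur C., ``Relative projectivity and relative endotrivial modules'', \textit{J. Algebra} 337 (2011) 285--317.

\bibitem{romero} Romero N., ``Simple modules over Green biset functors'', \textit{J. Algebra} 367 (2012) 203--221.

\bibitem{TW} Th\'evenaz J., Webb P., ``The structure of Mackey functors'', \textit{Trans. Amer. Math. Soc.} 347 (1995) 1865--1961.

\end{thebibliography}
\end{document}
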